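# A short real-space proof of uniform positivity in the spin O(N) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lees and Taggi proved that, for $d\ge3$, every $N$ and low temperature, the two-point function of the spin $O(N)$ model on the torus is uniformly positive pointwise. We give a short proof that starts from the definition of the model and quotes no theorem. We put a Gaussian variable at the midpoint of each edge, bound the differences of layer averages by reflection, and sum a telescoping series. The proof uses no Gaussian domination, transfer matrix, infrared bound, Fourier transform, Green function or site monotonicity. In a separate section we give a short proof of the site-monotonicity theorems of Lees and Taggi.

## 1. Introduction

Let $\mathbb T=(\mathbb Z/L\mathbb Z)^d$, with nearest-neighbour edges and origin $o$. The spin $O(N)$ model is the probability measure

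$$
\mathbb P(d\varphi)\ \propto\ \exp\Big(\beta\sum_{\text{edges }\{x,y\}}\varphi_x\cdot\varphi_y\Big)\prod_{x\in\mathbb T}d\varphi_x ,
$$

where $d\varphi_x$ is the uniform measure on the unit sphere of $\mathbb R^N$.

**Theorem 1.** *Let $d\ge3$, $N\ge1$, $L\ge3$ and $\beta>0$, and put $c_d=d\sum_{r\ge1}r^{-d/2}<\infty$. For all $x,y\in\mathbb T$,*

$$
\mathbb E[\varphi_x\cdot\varphi_y]\ \ge\ 1-\frac{2c_d^2N}{\beta}.
$$

The main theorem of Lees and Taggi [LT1, Theorem 2.8] states that, for $d\ge3$ and $\beta>\beta_0'(d,N)$, there is $C>0$ such that $\mathbb E[\varphi_o\cdot\varphi_z]\ge C$ for all large even $L$ and all $\|z\|_\infty<L/8$. Theorem 1 gives this with $\beta_0'=2c_d^2N$ and $C=1-\beta_0'/\beta$, for every $z$ and every $L\ge3$.

### Previous proofs

Fröhlich, Simon and Spencer [FSS] proved the infrared bound. It implies that $M_L=L^{-d}\sum_z\mathbb E[\varphi_o\cdot\varphi_z]$ satisfies

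$$
\liminf_{L\to\infty,\ L\text{ even}}M_L\ \ge\ 1-\beta_0/\beta \tag{1}
$$

for some finite $\beta_0=\beta_0(d,N)$. They gave one proof by Gaussian domination (see [B, FV, PS] for expositions) and one by transfer matrices.

Lees and Taggi take (1) as input. They combine it with site monotonicity, an iteration over the coordinate directions, and a path surgery for sites on coordinate hyperplanes. In [LT2] they extend the monotonicity and iteration arguments to other reflection positive models.

The shortest earlier route that I know goes directly from Gaussian domination to

$$
\mathbb E[\varphi_x\cdot\varphi_y]\ \ge\ 1-\frac{N}{2\beta}R_{\rm eff}(x,y), \tag{2}
$$

where $R_{\rm eff}$ is the effective resistance; see Han [H1, Theorem 3.2]. Written out in full, this route has four steps:

1. Prove reflection positivity.
2. Deduce Gaussian domination, by an extremal argument over perturbed partition functions or by a chessboard estimate.
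3. Expand to second order, using a Green function as the perturbation.
4. Bound the Green function of the torus uniformly in $L$.

Han [H2, Theorem B.1] gives further proofs of the pointwise bound, in a framework that relates the two arguments of [FSS]. There too the constant comes from the Green function of the torus.

### What is new

The contribution is the proof; a bound of the form $1-O(N/\beta)$ already follows from (2). We keep step 1, which becomes a statement about conditional independence. We apply it only to linear functions of the field and never iterate it. Steps 2–4 are replaced by two short second-moment computations and the convergence of $\sum r^{-d/2}$. The price is a larger constant than the one given by (2).

Section 2 is the entire proof. In particular, it proves (1) rather than assuming it.

Several ingredients have antecedents:

- Conditioning on a plane is the standard proof of reflection positivity through sites [B].
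- The added variables are midpoints of Brownian bridges on the edges, as in the cable systems of [Lu].
- The bound (5) below plays the role of the double-commutator estimate [FSS, Lemma A.3], revisited in [H2].
- The sign in (6) is a form of the known convexity of reflection positive two-point functions; compare [LT1, Proposition 4.2].
- The growing boxes are analogous to the finite-energy flows used to prove transience [Ly].

## 2. Proof of Theorem 1

For a random vector $F\in\mathbb R^N$, write $\|F\|=(\mathbb E|F|^2)^{1/2}$. For a nonempty set of sites $B$, write $\bar\varphi_B=|B|^{-1}\sum_{x\in B}\varphi_x$.

### Step 1. Midpoints and reflection

Extend $\varphi$ to the midpoint $w$ of each edge $\{x,y\}$ by

$$
\varphi_w=\tfrac12(\varphi_x+\varphi_y+\xi_w). \tag{3}
$$

Here the $\xi_w$ are centred Gaussian vectors with covariance $\beta^{-1}I_N$, independent of each other and of the spins. Since the spins have length one, the parallelogram law gives

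$$
|\varphi_x-\varphi_w|^2+|\varphi_y-\varphi_w|^2=1-\varphi_x\cdot\varphi_y+\tfrac12|\xi_w|^2 .
$$

So the extended field has density proportional to

$$
\prod_{\text{half-edges }\{x,w\}}e^{-\beta|\varphi_x-\varphi_w|^2}, \tag{4}
$$

with respect to uniform measure at the sites and Lebesgue measure at the midpoints.

Fix a direction $i$, and call the $i$-th coordinate of a site or midpoint its *height*. For $t\in\frac12\mathbb Z$, let $\theta_t$ be the reflection that sends height $s$ to $2t-s$ modulo $L$. It maps sites to sites, midpoints to midpoints and half-edges to half-edges. Put $(\theta_tF)(\varphi)=F(\varphi\circ\theta_t)$.

**Lemma 2.** *Let $F$ be a square-integrable $\mathbb R^N$-valued function of the field at heights in $[t,t+L/2]$. Then $\mathbb E[F\cdot\theta_tF]\ge0$.*

*Proof.* Let $P$ be the set of sites and midpoints at height $t$ or $t+L/2$. The reflection fixes $P$ pointwise and exchanges the two open slabs bounded by $P$. All heights lie in $\frac12\mathbb Z$ and change by at most $\frac12$ along a half-edge, so no half-edge joins the two open slabs.

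By (4), given $\varphi|_P$, the fields in the two slabs are independent and their laws are mirror images. Thus $F$ and $\theta_tF$ are conditionally independent and identically distributed, and

$$
\mathbb E[F\cdot\theta_tF]=\big\|\,\mathbb E[F\mid\varphi|_P]\,\big\|^2\ge0. \qquad\square
$$

### Step 2. Parallel layers have close averages

**Lemma 3.** *Let $A$ be a nonempty set of sites of equal height, and let $0\le n\le L$ be an integer. Then*

$$
\|\bar\varphi_{A+ne_i}-\bar\varphi_A\|^2\le\frac{nN}{\beta|A|}.
$$

*Proof.* By translation invariance, assume that $A$ has height $0$. For $s\in\frac12\mathbb Z$ and $j\in\mathbb Z$, put

$$
X_s=\frac1{|A|}\sum_{x\in A}\varphi_{x+se_i},\qquad D_j=X_{j+1}-X_j .
$$

Note that $\theta_tX_s=X_{2t-s}$.

*Each increment is small.* Take $t=j+\frac12$. By (3), $2X_t=X_j+X_{j+1}+\bar\xi$, where $\bar\xi$ is the average of $|A|$ distinct variables $\xi_w$. Apply Lemma 2 to

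$$
F=2(X_t-X_{j+1})=\bar\xi-D_j,\qquad \theta_tF=2(X_t-X_j)=\bar\xi+D_j .
$$

Since $F\cdot\theta_tF=|\bar\xi|^2-|D_j|^2$, we get

$$
\|D_j\|^2\le\|\bar\xi\|^2=\frac{N}{\beta|A|}. \tag{5}
$$

*Distinct increments are negatively correlated.* For $0\le j<k<n$, take $t=(j+k+1)/2$. The heights $k$ and $k+1$ lie in $[t,t+L/2]$, and $\theta_tD_k=-D_j$. Lemma 2 with $F=D_k$ gives

$$
\mathbb E[D_j\cdot D_k]\le0. \tag{6}
$$

Now expand $\|D_0+\dots+D_{n-1}\|^2$ and use (5) and (6). $\square$

### Step 3. Grow a site into the whole torus

Fix $x\in\mathbb T$, and let $Q_r=x+\{0,\dots,r-1\}^d$ for $1\le r\le L$. Thus $Q_1=\{x\}$ and $Q_L=\mathbb T$. Pass from $Q_r$ to $Q_{r+1}$ in $d$ moves, lengthening one side at a time.

Each move adds one layer to a box made of $r$ parallel layers. These $r+1$ layers are consecutive translates of a set of at least $r^{d-1}$ sites. If $X_0,\dots,X_r$ are the layer averages, the box average changes by

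$$
\frac1{r+1}\sum_{j=0}^{r}X_j-\frac1r\sum_{j=0}^{r-1}X_j=\frac1{r(r+1)}\sum_{j=0}^{r-1}(X_r-X_j).
$$

By Lemma 3, this change has norm at most

$$
\frac1{r+1}\sqrt{\frac{rN}{\beta r^{d-1}}}\ \le\ r^{-d/2}\sqrt{N/\beta}.
$$

Summing over the $d$ moves and over $r$ gives

$$
\|\varphi_x-\bar\varphi_{\mathbb T}\|\le c_d\sqrt{N/\beta}.
$$

The same bound holds at $y$. Therefore

$$
2-2\,\mathbb E[\varphi_x\cdot\varphi_y]=\|\varphi_x-\varphi_y\|^2\le\big(\|\varphi_x-\bar\varphi_{\mathbb T}\|+\|\varphi_y-\bar\varphi_{\mathbb T}\|\big)^2\le\frac{4c_d^2N}{\beta}. \tag{7}
$$

This proves Theorem 1. $\blacksquare$

**Remark.** If one is willing to quote (1), as [LT1] does, the first inequality in (7) is all that is needed. Translation invariance gives $\mathbb E[\varphi_x\cdot\bar\varphi_{\mathbb T}]=\|\bar\varphi_{\mathbb T}\|^2=M_L$. Hence $\|\varphi_x-\bar\varphi_{\mathbb T}\|^2=1-M_L$, and

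$$
\mathbb E[\varphi_x\cdot\varphi_y]\ge2M_L-1\qquad\text{for all }x,y\in\mathbb T .
$$

For any $\beta_0$ satisfying (1), this gives uniform positivity on large even tori whenever $\beta>2\beta_0$. The proof in [LT1] requires $\beta>4^d\beta_0$, so its explicit temperature range is covered as well.

## 3. Site monotonicity

Theorem 1 did not use site monotonicity. Since it is the other principal result of [LT1], we prove it here too. The last step, from convexity to monotonicity, is that of [LT1]. The simplification is to read the inequalities directly from one positive semidefinite matrix, which removes the generating functions and Taylor expansions of [LT1, LT2].

For the spin model, put $G(x,x')=\mathbb E[\varphi_x\cdot\varphi_{x'}]$.

A configuration of the *random path model* of [LT1] has $m_e\ge0$ labelled links on each edge $e$, each with a colour in $\{1,\dots,N\}$. At each site it has a partial matching of the incident links, in which matched links have the same colour. Its weight is

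$$
\prod_e\frac{\beta^{m_e}}{m_e!}\prod_{v\in\mathbb T}U_v .
$$

Here $U_v\ge0$ is a fixed function of the numbers of matched and unmatched links of each colour at $v$, and of the number of links matched at $v$ to a link on the same edge. The total weight is assumed finite. Let $u_v$ be the number of links of colour $1$ left unmatched at $v$. For $x\ne x'$, the two-point function $G(x,x')$ is the total weight of the configurations with $u=\mathbf 1_{\{x,x'\}}$, divided by a normalising constant $Z>0$.

Fix a direction. Write sites as $(n,y)$, where $n$ is the height and $y\in(\mathbb Z/L\mathbb Z)^{d-1}$, and put $G_n(y)=G(o,(n,y))$. Both models are invariant under translations and coordinate reflections, so $G_n(y)=G_{L-n}(y)=G_n(-y)$.

**Theorem 4** ([LT1, Theorems 2.4 and 2.7]). *Let $d\ge2$ and $\beta\ge0$, let $L\ge4$ be even, and fix $y$. In the random path model:*

*(a) $G_n(y)\le G_n(0)$ for odd $n$;*

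*(b) $2G_n(y)\le G_{n-1}(0)+G_{n+1}(0)$ for even $n$ with $0<n<L$;*

*(c) $g(n)=G_n(y)+G_n(0)$ is non-increasing on the odd integers of $[0,L/2]$.*

*In the spin model, the same statements hold without the parity restrictions.*

*Proof.* Take $\varepsilon=1$ for paths and $\varepsilon\in\{0,1\}$ for spins. Let $\theta=\theta_{\varepsilon/2}$, and let $H$ be the set of sites with height in $[\varepsilon,L/2]$. We claim that the symmetric matrix

$$
K(x,x')=G(x,\theta x'),\qquad x,x'\in H,
$$

is positive semidefinite.

For spins, apply Lemma 2 to $F=\sum_{x\in H}f_x\varphi_x$ with real coefficients $f_x$. The case $\beta=0$ follows by continuity.

For paths, let $\eta$ record the links and colours on the edges between $H$ and $\theta H$. Let $\rho(\eta)$ be the product of $\beta^{m_e}/m_e!$ over these edges. Let $W_x(\eta)$ be the sum of

$$
\prod_{e\subset H}\frac{\beta^{m_e}}{m_e!}\prod_{v\in H}U_v
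$$

over all links and colours inside $H$ and all matchings at sites of $H$, subject to $u=\mathbf 1_{\{x\}}$ on $H$. Given $\eta$, the choices in the two halves do not constrain each other. Also $\theta$ maps each edge between the halves to itself. Hence

$$
K(x,x')=Z^{-1}\sum_{\eta:\,\rho(\eta)>0}\rho(\eta)\,W_x(\eta)\,W_{x'}(\eta).
$$

The sums converge because the total weight is finite. So $K$ is a Gram matrix, and the claim holds.

Let $p,q\in[0,L]$ be integers congruent to $\varepsilon$ modulo $2$. Put $a=(p+\varepsilon)/2$ and $b=(q+\varepsilon)/2$, which lie in $[\varepsilon,L/2]$. The entries of $K$ are $K((n,y),(n',y'))=G_{n+n'-\varepsilon}(y-y')$. Evaluating its quadratic form on the vectors

$$
\delta_{(a,y)}-\delta_{(b,0)}\qquad\text{and}\qquad\delta_{(a,0)}+\delta_{(a,y)}-\delta_{(b,0)}-\delta_{(b,y)}
$$

gives, respectively,

$$
2G_{(p+q)/2}(y)\le G_p(0)+G_q(0)\qquad\text{and}\qquad 2g\big(\tfrac{p+q}2\big)\le g(p)+g(q).
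$$

The first inequality gives (a) with $p=q=n$, and (b) with $(p,q)=(n-1,n+1)$.

The second, with $(p,q)=(n-2,n+2)$, shows that $g$ is convex on the odd integers of $[0,L]$. For spins, $(p,q)=(n-1,n+1)$ shows that $g$ is convex on all integers of $[0,L]$. If $n\le n'\le L/2$ lie in the relevant set, then $n'\in[n,L-n]$, so

$$
g(n')\le\max\{g(n),g(L-n)\}=g(n).
$$

This proves (c). $\blacksquare$

For $L=2$, the only nontrivial assertion of these two theorems of [LT1] is (a) with $n=1$. The same argument proves it, using the reflection that exchanges the two layers.
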